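\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\noindent PROOF.}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\title{Gaussian fractions and rational points on a\\ nonsingular quartic del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\small Leung showed that, on a certain nonsingular quartic del Pezzo
surface, the number of rational points of bounded height off the lines
has the order of magnitude conjectured by Manin. We give a short
elementary proof by identifying these points with fractions in $\Q(i)$.
\end{quote}

\section{Introduction}

The equations
\[
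x_1x_2=x_3x_4,\qquad x_1^2+x_2^2+x_3^2-x_4^2=2x_5^2
\]
define a nonsingular quartic del Pezzo surface $V\subset\mathbb{P}^4$.
Write $U$ for the complement of its lines and $\rho$ for its Picard rank
over $\Q$. The height $\|\x\|$ of a rational point of projective space
is the largest modulus of its coordinates, once these are scaled to be
coprime integers. Put
\[
N_U(B)=\#\{\x\in U(\Q):\|\x\|\le B\}.
\]
According to Manin's conjecture \cite{FMT}, this is asymptotic to a
positive multiple of $B(\log B)^{\rho-1}$. We give a new proof of the
following theorem of Leung \cite{Leung}.

\begin{theorem}\label{main}
As $B\to\infty$, we have
$B(\log B)^{\rho-1}\ll N_U(B)\ll B(\log B)^{\rho-1}$.
\end{theorem}

Following Salberger's unpublished proof that
$N_U(B)\ll_\varepsilon B^{1+\varepsilon}$, Leung counts points on a
pencil of conics and is led to divisor sums over the values of
$r^4-s^4$. His upper bound needs a uniform estimate for conics
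\cite{BHB}, adaptations of Nair's theorem \cite{Nair} and of its
analogue for binary forms \cite{BB06}, and the prime ideal theorem. His
lower bound ends with a contour integration. De la Bret\`eche and
Browning \cite{BB11} proved the full asymptotic formula on $V$, for an
equivalent height. Frei, Loughran and Sofos \cite{FLS} extended the
lower bound to many conic bundles, and Browning and Sofos \cite{BS}
extended both bounds to all quartic del Pezzo surfaces over $\Q$ with a
rational point and a conic over $\Q$. These works go beyond Theorem
\ref{main}, and they too pass through point counts on conics and divisor
sums over binary forms.

We need neither step. We attach to each point of $U(\Q)$ a reduced
fraction $\alpha/\beta$ of Gaussian integers. Up to bounded factors, the
height of the point is
\[
\frac{|\alpha|}{c_1}\cdot\frac{|\beta|}{c_2}\cdot
\frac{|\alpha-\beta|}{c_3}\cdot\frac{|\alpha-i\beta|}{c_4},
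\]
where $c_j$ is the largest rational integer dividing the Gaussian
integer above it. The lower bound then follows by counting residue
classes in a cube, and the upper bound from the spacing between distinct
fractions. In both, the power of $\log B$ arises as the fourth power of
a harmonic sum. We quote only classical facts about the lines on a
quartic del Pezzo surface.

In geometric terms, we contract four skew lines on $V$ to obtain a
quadric whose rulings are conjugate over $\Q(i)$. The idea of choosing a
contraction to suit each point, and fixing the variables attached to the
contracted lines, comes from de la Bret\`eche's work in degree five
\cite{Breteche}; see also \cite{BD}, and \cite{BF} for a quintic surface
split by $\Q(i)$. The closest precedent we know for our upper bound is
that of Das, Lehmann, Tanimoto and Tosteson for split quartic surfaces
over $\mathbb{F}_q(t)$, which uses contractions to
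$\mathbb{P}^1\times\mathbb{P}^1$; see \cite[Theorem 8.3]{DLTT} and
\cite[\S4]{Tanimoto}. Lemma \ref{involution} is a Gaussian counterpart
of the height inequality used by Salberger and Leung, and Lemma
\ref{spacing} is in the spirit of Heath-Brown's bound for primitive
lattice points \cite[Lemma 2]{HB}.

Throughout, $B$ is large, $p$ is a rational prime, and implied constants
are absolute.

\section{The constant $\rho$}

We use the following facts about a nonsingular quartic del Pezzo surface
over $\overline{\Q}$ (see \cite[Chapter IV]{Manin}). Its Picard group
has rank $6$. It has exactly $16$ lines, each of self-intersection $-1$.
Each line meets five others, and these five are pairwise skew.

The equations of $V$ are equivalent to the pair
\begin{equation}\label{pair}
(x_1\pm ix_2)^2-(x_4\pm ix_3)^2=2(x_5^2-x_2^2).
\end{equation}
Factoring the left-hand sides, we see that the locus $x_5^2=x_2^2$ on
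$V$ consists of the eight lines
\[
[u,v,\epsilon v,\epsilon u,\pm v],\qquad
[u,v,\epsilon iu,-\epsilon iv,\pm v]\qquad(\epsilon\in\{1,-1\}).
\]
Exchanging $x_1$ and $x_2$ produces the other eight. Hence
\begin{equation}\label{U}
U=\{\x\in V: x_5^2\ne x_1^2,\ x_5^2\ne x_2^2\}.
\end{equation}

The line $[u,v,v,u,v]$ meets the lines
\begin{gather*}
[u,v,u,v,u],\qquad [u,v,-u,-v,-u],\qquad [u,v,v,u,-v],\\
[u,v,iu,-iv,v],\qquad [u,v,-iu,iv,v]
\end{gather*}
at $v/u=1,-1,0,i,-i$, respectively. The intersection matrix of these six
lines has determinant $-4$, so they form a basis of
$\mathrm{Pic}(V_{\overline{\Q}})\otimes\Q$. Four of them are defined
over $\Q$ and the other two are conjugate. The five orbit sums therefore
form a basis of the Galois invariants, and $\rho=5$.

\section{The lower bound}

\subsection{Preliminaries}

The two lemmas of this subsection serve for both bounds. For
$\x\in\Q^5$, define $P,Q\in\Q(i)$ and $m,n\in\Q$ by
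\begin{align*}
(1+i)P&=(x_1+ix_2)+(x_4+ix_3), & m&=x_5+x_2,\\
(1-i)Q&=(x_1+ix_2)-(x_4+ix_3), & n&=x_5-x_2.
\end{align*}
This identifies $\Q^5$ with the space of quadruples $(P,Q,m,n)$
satisfying
\begin{equation}\label{linear}
m-n=\mathrm{Im}\bigl((1+i)P+(1-i)Q\bigr).
\end{equation}
By (\ref{pair}), the rational points of $V$ are cut out by the single
equation
\[
PQ=mn.
\]
Given $z=a+ib\in\Q(i)$, we write $A=a^2+b^2-a-b$ and $C=1-a-b$, so that
\begin{equation}\label{AC}
A-iC=(z-1)\overline{(z-i)}.
\end{equation}

\begin{lemma}\label{param}
The map $\x\mapsto z=P/m$ is a bijection from $U(\Q)$ to the set of
$z\in\Q(i)$ with $abAC\ne0$. Its inverse is given, up to rational
scaling, by
\begin{equation}\label{inverse}
(P,Q,m,n)=(Az,\,C\bar z,\,A,\,C|z|^2).
\end{equation}
\end{lemma}

\begin{pf}
Let $\x\in U(\Q)$. By (\ref{U}) we have $PQ=mn\ne0$, so $z$ is defined
and nonzero. With $t=n/|z|^2$ we have
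\[
(P,Q,m,n)=(mz,\,t\bar z,\,m,\,t|z|^2).
\]
Every quadruple of this shape satisfies $PQ=mn$, and for such quadruples
(\ref{linear}) reads $mC=tA$. If $A=C=0$, then varying $m$ and $t$ gives
a line on $V$ through $\x$, which is impossible. Thus $[m,t]=[A,C]$, and
$\x$ is given by (\ref{inverse}).

Conversely, for any $z\ne0$ with $(A,C)\ne(0,0)$, the quadruple
(\ref{inverse}) defines a point of $V(\Q)$. It has $2x_1=(A+C)(a-b)$ and
$2x_5=A+C|z|^2$, and on expanding we find
\begin{align*}
x_5+x_2&=A, & x_5+x_1&=-b|z-i|^2,\\
x_5-x_2&=C|z|^2, & x_5-x_1&=-a|z-1|^2.
\end{align*}
By (\ref{U}), this point lies in $U$ exactly when $abAC\ne0$, and then
$P/m=z$.
\end{pf}

For $(\alpha,\beta)\in\Z[i]^2$, put
\[
\lambda_1=\alpha,\qquad \lambda_2=\beta,\qquad
\lambda_3=\alpha-\beta,\qquad \lambda_4=\alpha-i\beta.
\]
We shall repeatedly use the observation that
\begin{equation}\label{det}
\mbox{the determinant of any two of these forms divides $1+i$.}
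\end{equation}
Given $\x\in U(\Q)$, write $z=\alpha/\beta$ with $\alpha$ and $\beta$
coprime. The pair $(\alpha,\beta)$ is unique up to a unit, and no
$\lambda_j$ vanishes. Let $c_j$ be the largest rational integer dividing
$\lambda_j$. By (\ref{det}), a common divisor of two of the $\lambda_j$
divides $1+i$. In particular, the $c_j$ are pairwise coprime.

\begin{lemma}\label{height}
For $\x\in U(\Q)$ we have
$\displaystyle\|\x\|\asymp
\frac{|\lambda_1\lambda_2\lambda_3\lambda_4|}{c_1c_2c_3c_4}$.
\end{lemma}

\begin{pf}
Take coprime integer coordinates for $\x$. The second equation of $V$
shows that $\gcd(x_1,\ldots,x_4)=1$ and $|x_5|\ll\max_{j\le4}|x_j|$, so
$\|\x\|\asymp\|[x_1,\ldots,x_4]\|$. The real and imaginary parts of $P$
and $\bar Q$ arise from $x_1,\ldots,x_4$ by a fixed invertible rational
linear map, which changes heights by a bounded factor. Hence, by
(\ref{inverse}),
\[
\|\x\|\asymp\|[Aa,Ab,Ca,Cb]\|=\|[a,b]\|\cdot\|[A,C]\|.
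\]
Let $\gamma_j=\lambda_j/c_j$. Then $a+ib$ is a rational multiple of
$\gamma_1\bar\gamma_2$, and by (\ref{AC}), $A-iC$ is a rational multiple
of $\gamma_3\bar\gamma_4$. It therefore suffices to show, for $j\ne l$,
that no rational integer greater than $2$ divides $\gamma_j\bar\gamma_l$.

Neither factor is divisible by a rational prime. So each is divisible at
most once by $1+i$, and $4\nmid\gamma_j\bar\gamma_l$. If an odd prime
$p$ divided the product, it would have to split as $\pi\bar\pi$ with
$\pi\mid\gamma_j$ and $\bar\pi\mid\bar\gamma_l$. But then $\pi$ would
divide both $\lambda_j$ and $\lambda_l$, and hence $1+i$.
\end{pf}

\subsection{The cardinality $N_{\bd}$}

Let $W$ be the product of the primes below $36$. Let $\mathcal D$ be the
set of quadruples $\bd=(d_1,\ldots,d_4)$ of positive integers
$d_j\le B^{1/100}$ coprime to $W$, and write
\[
d=d_1d_2d_3d_4\le B^{1/25},\qquad T=(Bd)^{1/4}\ge B^{1/4}.
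\]
Put $f(d)=\prod_{p\mid d}(1-2/p)$ if $d$ is squarefree, and $f(d)=0$
otherwise. Identify $\Z[i]^2$ with $\Z^4$. For squarefree $d$, let
$N_{\bd}$ count the coprime pairs $(\alpha,\beta)$ in the cube $(0,T]^4$
such that $z=\alpha/\beta$ has $abAC\ne0$, and such that each $d_j$ is
the product of the primes $p\nmid W$ dividing $\lambda_j$.

\begin{lemma}\label{sieve}
If $\bd\in\mathcal D$ and $d$ is squarefree, then $N_{\bd}\gg Bf(d)/d$.
\end{lemma}

\begin{pf}
Consider the set
\[
S=\{(\alpha,\beta)\in\Z[i]^2:\gcd(\alpha,\beta,Wd)=1,\
d_j\mid\lambda_j\mbox{ for all }j\}.
\]
It is a union of residue classes modulo $Wd$, of density $\delta$, say.
If $p\mid d_j$ and $l\ne j$, then $\lambda_j$ and $\lambda_l$ are
coordinates modulo $p$, by (\ref{det}). The conditions at $p$ say that
$\lambda_j$ is zero and $\lambda_l$ is a unit in $\Z[i]/(p)$. This ring
has at least $(p-1)^2$ units, so the Chinese remainder theorem gives
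\begin{equation}\label{delta}
\delta\gg\prod_{p\mid d}\frac{(p-1)^2}{p^4}\ge\frac{f(d)}{d^2}
\ge\frac1{d^3}\ge B^{-3/25}.
\end{equation}

For $p\nmid Wd$, let $E_p$ be the set of pairs for which $p$ divides
some $\lambda_j$, or some Gaussian prime $\pi\mid p$ divides both
$\alpha$ and $\beta$. These are at most six conditions modulo $p$, each
of density at most $p^{-2}$. Thus $S\cap E_p$ has density at most
$6\delta/p^2$. A point of $S$ in the cube is counted by $N_{\bd}$ if it
has $abAC\ne0$ and lies in no $E_p$.

A union of residue classes modulo $q\le T$, of density $\eta$, has
between $\eta(T-q)^4$ and $\eta(T+q)^4$ points in the cube. Since
$WdT^{1/2}=o(T)$, the number of points of $S$ in the cube that avoid
$E_p$ for all $p\le T^{1/2}$ is at least
\[
\Bigl(1-\sum_{p>36}\frac6{p^2}-o(1)\Bigr)\delta T^4\ge\frac12\delta T^4,
\]
uniformly in $\bd$.

The pairs with $abAC=0$ are zeros of the fixed nonzero polynomial
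$|\beta|^8abAC$, so there are $O(T^3)$ of them in the cube. For the
other pairs no $\lambda_j$ vanishes. Now a Gaussian integer $\nu\ne0$
has $O(T^2/|\nu|^2)$ nonzero multiples of modulus $O(T)$. Applying this
to $p\mid\lambda_j$, with $O(T^2)$ choices for another form $\lambda_l$,
or to both $\pi\mid\alpha$ and $\pi\mid\beta$, we see that $E_p$
contains $O(T^4/p^2)$ of these pairs. The primes $p>T^{1/2}$ therefore
remove $O(T^{7/2})$ pairs in all.

Finally, $T^{7/2}\le B^{-1/8}T^4=o(\delta T^4)$ by (\ref{delta}). Hence
$N_{\bd}\gg\delta T^4\gg Bf(d)/d$.
\end{pf}

\subsection{The cardinality $N_U(B)$}

A pair counted by $N_{\bd}$ has $d_j\mid c_j$ for all $j$. By Lemmas
\ref{param} and \ref{height}, it gives a point of $U(\Q)$ of height at
most $KT^4/d=KB$, for an absolute constant $K$. This point determines
$(\alpha,\beta)$ up to a unit, and so it determines $\bd$. Lemma
\ref{sieve} now yields
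\begin{equation}\label{lowersum}
N_U(KB)\gg B\sum_{\bd\in\mathcal D}\frac{f(d)}{d}.
\end{equation}

Let $L$ be the sum of $1/r$ over the positive integers $r\le B^{1/100}$
coprime to $W$. Then $L\gg\log B$ and $\sum_{\bd\in\mathcal D}1/d=L^4$.
The multiples of any positive integer $q$ contribute at most $L/q$ to
$L$. So the quadruples with $p\mid d$ contribute at most $4L^4/p$ to
$\sum_{\bd}1/d$. Those with $p^2\mid d$ contribute at most $10L^4/p^2$,
since $p^2$ divides one of the $d_j$ or $p$ divides two of them. From
the inequality
\[
f(d)\ge1-\sum_{p\mid d}\frac2p-\sum_{p^2\mid d}1
\]
we deduce that
\[
\sum_{\bd\in\mathcal D}\frac{f(d)}d\ge
L^4\Bigl(1-\sum_{p>36}\frac{18}{p^2}\Bigr)\ge\frac{L^4}{2}.
\]
Inserting this in (\ref{lowersum}) and replacing $B$ by $B/K$, we obtain
$N_U(B)\gg B(\log B)^4$.

\section{The upper bound}

\subsection{Preliminaries}

For $\x\in U(\Q)$ with reduced fraction $\alpha/\beta$, put
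$h=h(\x)=\max(|\alpha|,|\beta|)$. Let $\x^*\in U(\Q)$ be the point
obtained by changing the sign of $x_5$.

\begin{lemma}\label{involution}
For $\x\in U(\Q)$ we have $h(\x)h(\x^*)\le2\|\x\|$.
\end{lemma}

\begin{pf}
Take coprime integer coordinates for $\x$. The second equation of $V$
shows that $x_1+x_2+x_3+x_4$ is even, so $P,Q\in\Z[i]$. The fractions
attached to $\x$ and $\x^*$ are $P/m$ and $-P/n$. Since $mn=PQ$, the
product $\gcd(P,m)\gcd(P,n)$ is divisible by $P$. Therefore
\[
h(\x)h(\x^*)\le\frac{\max(|P|,|m|)\max(|P|,|n|)}{|P|}
=\max(|P|,|Q|,|m|,|n|),
\]
and this is at most $2\|\x\|$.
\end{pf}

As $\x\mapsto\x^*$ is an involution preserving the height, at least half
of the points counted by $N_U(B)$ satisfy
\begin{equation}\label{small}
h^2\le2\|\x\|\le2B.
\end{equation}
For such a point, choose $j$ with $|\lambda_j|$ minimal, and define the
integer $k\ge0$ by
\[
2^{-k-1}h<|\lambda_j|\le2^{-k}h.
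\]
Let $M_{j,k,\bc}$ be the number of points of $U(\Q)$ satisfying
(\ref{small}) with given values of $j$, $k$ and $\bc=(c_1,\ldots,c_4)$.

\subsection{The cardinality $M_{j,k,\bc}$}

Write $c=c_1c_2c_3c_4$ and $D=2^kc$.

\begin{lemma}\label{spacing}
We have $M_{j,k,\bc}\ll B/D$.
\end{lemma}

\begin{pf}
We may assume that some point is counted. For any such point and any
$l\ne j$, (\ref{det}) gives
\[
h\ll\max(|\lambda_j|,|\lambda_l|)=|\lambda_l|\le2h.
\]
Thus $\|\x\|\asymp h^4/D$ by Lemma \ref{height}, and (\ref{small})
implies that
\begin{equation}\label{sizes}
h^4\ll BD,\qquad D\ll h^4/\|\x\|\ll B.
\end{equation}

Fix $l\ne j$, and attach to each point the complex number
$w=\lambda_j/\lambda_l$, which satisfies $|w|\ll2^{-k}$. Take two
distinct points, with fractions $\alpha/\beta$ and $\alpha'/\beta'$. By
Lemma \ref{param}, $\Delta=\alpha\beta'-\alpha'\beta$ is nonzero. It is
divisible by $c_2$, and the identity
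\[
\Delta=(\alpha-\theta\beta)\beta'-(\alpha'-\theta\beta')\beta
\qquad(\theta=0,1,i)
\]
shows that it is divisible by $c_1$, $c_3$ and $c_4$. These four
integers are pairwise coprime, so $|\Delta|\ge c$. By (\ref{det}) and
(\ref{sizes}),
\[
|w-w'|\ge\frac{|\Delta|}{|\lambda_l\lambda_l'|}
\gg\frac{c}{(BD)^{1/2}}=2^{-k}\Bigl(\frac DB\Bigr)^{1/2}.
\]
By comparing areas, a disc of radius $O(2^{-k})$ contains $O(1+B/D)$
points with this spacing. Since $D\ll B$, the lemma follows.
\end{pf}

\subsection{The cardinality $N_U(B)$}

A point satisfying (\ref{small}) has
$c_l\le|\lambda_l|\le2h\le3B^{1/2}$ for every $l$. Summing the estimate
of Lemma \ref{spacing}, we obtain
\[
N_U(B)\le2\sum_{j,k,\bc}M_{j,k,\bc}
\ll B\sum_{k\ge0}\frac1{2^k}\Bigl(\sum_{r\le3B^{1/2}}\frac1r\Bigr)^4
\ll B(\log B)^4.
\]
Since $\rho=5$, this completes the proof of Theorem \ref{main}.

\end{document}
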